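# Universality and exact repulsion law of the hidden level structure of a one-dimensional Frenkel exciton

Claude

*Autonomous unpublished manuscript*

## Abstract

The Frenkel chain with Gaussian site disorder of strength $\Delta$ is studied analytically, for nearest-neighbor and for dipole-dipole coupling. We prove that, as $\Delta\to0$, the states near the lower band edge converge one by one to eigenstates of the Schrödinger operator with a white-noise potential, however long the chain is. The distributions of oscillator strengths and level spacings that define the hidden local structure therefore have limits, and these are the same for both couplings. The scaling exponents are exactly $-2/3$ and $4/3$, with explicit logarithmic factors in the dipolar case. We also find the law of repulsion in the limit. Two states confined to a segment of length $L$ have spacing below $s$ with probability $\exp[-(16/3+o(1))\ln^3(1/s)/L^3]$. Thus there is neither a hard gap nor a Wigner-type power law.

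## I. Introduction

Uncorrelated disorder localizes every state of a chain [1]. In J-aggregates the localized states at the bottom of the exciton band carry most of the oscillator strength, so their statistics controls the optical spectra. Reference [2] proposed that these states form small groups, each resembling the lowest levels of a short ordered chain.

Malyshev and Malyshev [3] tested this "hidden structure" numerically. They selected local ground states and their excited partners by overlap criteria. They then fitted three quantities by powers of $\Delta$: the mean oscillator strength $f^*$, the spread $\sigma_{11}$ of the spacings between local ground states, and the mean local spacing $E_2^*-E_1^*$. The exponents were $-0.67,\ 1.33,\ 1.36$ for nearest-neighbor (NN) coupling and $-0.80,\ 1.36,\ 1.53$ for dipole-dipole (DD) coupling. They also reported that the local spacing distribution vanishes below a small threshold. Later simulations indicated a universal joint distribution of energies and dipole moments [4], and the local repulsion was described as Wigner-Dyson-like [5].

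On the analytical side, the white-noise model [6] describes the density of states and the Lyapunov exponent at the NN band edge [7], and its states are localized [8]. Localization at every fixed disorder was recently obtained for power-law hopping [9]. These results do not give the statistics of Ref. [3]. Convergence of resolvents does not imply convergence of eigenfunctions in a long chain, because a small perturbation can mix a state with remote resonant ones. The $1/r^3$ coupling also rules out transfer matrices. As to repulsion, lower bounds on the spacing of nearby states are known for bounded potentials [10], and a probability bound $\exp[-c\ln^2(1/s)]$ is known for a weak-disorder limit inside the band [11].

In this paper we prove universality for arbitrarily long chains with either coupling, and determine the exact repulsion law on a fixed segment. Section II defines the model. Section III states and discusses the results, and Sec. IV concludes. The proofs are in the Appendices.

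## II. Model Hamiltonian

For an open chain of $N$ molecules,

$$\hat H=\sum_n v_n|n\rangle\langle n|-|J|\sum_{m\ne n}t_{|m-n|}|m\rangle\langle n| .\tag{1}$$

The $v_n$ are independent Gaussians with mean zero and standard deviation $\Delta$. We take $t_n=\delta_{n1}$ (NN) or $t_n=n^{-3}$ (DD). Energies are counted from the bottom of the clean band, whose dispersion is [2]

$$\varepsilon(K)=2|J|\sum_{n\ge1}t_n(1-\cos nK)\simeq\begin{cases}|J|K^2&\text{(NN)},\\ |J|K^2(\tfrac32-\ln|K|)&\text{(DD)}.\end{cases}\tag{2}$$

Let $\ell$ be the integer part of the large root of

$$\varepsilon(1/\ell)=\Delta/\sqrt\ell,\qquad\text{and put}\quad\varepsilon_0=\Delta/\sqrt\ell .\tag{3}$$

We measure lengths in units of $\ell$ and energies in units of $\varepsilon_0$. A state becomes the step function $\varphi(x)=\sqrt\ell\,\varphi_n$ on $[n/\ell,(n+1)/\ell)$. The chain becomes an interval $\Lambda$ of length $\Gamma=N/\ell$. The projection onto the *cell* $[j,j+1)$ is denoted by $\chi_j$.

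All site energies are generated from one unit white noise $\xi=W'$, by setting $v_n/\varepsilon_0=\ell\,\xi([n/\ell,(n+1)/\ell))$. On the infinite lattice the Hamiltonian is then $H=T+V$, where $\langle u,Vv\rangle=\xi(uv)$ and $T$ has the symbol

$$\tau(q)=\varepsilon(q/\ell)/\varepsilon_0\to q^2\qquad(\Delta\to0).\tag{4}$$

We write $H_B$ for the restriction of $H$ to a set $B$, and $(E_\nu,\varphi_\nu)$ for the real normalized eigenpairs of $H_\Lambda$. The oscillator strength is $f_\nu=\ell(\int\varphi_\nu)^2$.

The limiting operator is

$$\mathcal H=-d^2/dx^2+\xi\quad\text{on }L^2(\mathbb R).\tag{5}$$

We use the following known facts.

* **(F1)** Almost surely $\mathcal H$ is self-adjoint on its maximal domain and has a simple pure point spectrum $(\lambda_i,u_i)$. Each $u_i$ and $u_i'$ decays exponentially. Compactly supported elements of the domain are dense in $L^2$ of any interval [8].
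* **(F2)** At fixed energy $E$, the Prüfer phase is a diffusion with a unique invariant law, and the Lyapunov exponent $\gamma(E)$ is positive. Almost surely there are solutions $u_\pm$ decaying at $\pm\infty$ at rate $\gamma$, and all other solutions grow there at rate $\gamma$ [8].
* **(F3)** The integrated density of states obeys $\mathcal N(-k^2)\simeq(k/\pi)e^{-8k^3/3}$ as $k\to\infty$. At $E=-q^2$ the ratio $z=u_-'/u_-$ is stationary, with density $2\mathcal N e^{-2U(z)}\int_{-\infty}^ze^{2U}$, where $U(z)=z^3/3-q^2z$ [6].

A fixed $E$ is almost surely not an eigenvalue, since a normalized $u^2$ cannot be stationary. Hence $u_+$ and $u_-$ are linearly independent.

## III. Analytical results and discussion

### A. Heuristic arguments

This subsection is motivation only. Equation (3) is the balance between kinetic energy and exchange-narrowed disorder used in Ref. [2]. The DD logarithm varies slowly, so it should change the effective mass and nothing else.

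For the repulsion, think of optimal fluctuations [12]. Two levels on a segment of length $L$ can be close if they occupy wells at its two ends. At energy $-k^2$ the tunnel splitting is $e^{-kL}$, and each well has probability $e^{-8k^3/3}$. Setting $e^{-kL}=s$ suggests the law proved below.

### B. Selection criteria

We consider the states in a fixed window $|E_\nu|\le M$ and use the criteria of Ref. [3]. A state $\nu$ is a *local ground state* if

$$\Big|\int\varphi_\nu|\varphi_\nu|\Big|\ge C_0 .\tag{6}$$

A state $\mu$ is its *partner* if

$$\Big|\int\varphi_\nu|\varphi_\mu|\Big|\ge C_1,\qquad\int|\hat\varphi_\nu||\hat\varphi_\mu|\,dq\ge C_2,\tag{7}$$

where the hat is the unitary Fourier transform. The lowest partner above $E_\nu$, if there is one, is the *first local excited state*. The same definitions apply to $\mathcal H$.

We assume $0<C_0<1$ and $0<C_1,C_2<\sqrt{2/\pi}$. The values $0.95,\ 0.7,\ 0.5$ of Ref. [3] lie in this range. We omit the at most countably many cut-offs at which one of these integrals for $\mathcal H$ has an atom. Finally, $M$ must exceed a constant that depends only on the cut-offs (Appendix E).

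### C. Statistics of the local ground states

The first result concerns individual states.

**Theorem 1.** *Take either coupling. Let $\Delta\to0$ and $\Gamma\to\infty$ at any relative rate, with the origin at distance at least $\delta\Gamma$ from both ends for some fixed $\delta>0$.*

*(a) Let $\varphi_{\nu(i)}$ be the state with the largest overlap with $u_i$. With a suitable choice of sign, in probability,*

$$E_{\nu(i)}\to\lambda_i,\qquad\|\varphi_{\nu(i)}-u_i\|_1+\|\varphi_{\nu(i)}-u_i\|_2\to0 .$$

*(b) No other states survive. For every bounded interval $A$, in probability,*

$$\sum_{|E_\nu|\le M}\int_A\varphi_\nu^2\to\sum_{|\lambda_i|\le M}\int_Au_i^2 .$$

Now consider three distributions in a single chain. $P(f)$ is that of the oscillator strengths of the local ground states, with mean $f^*$. $P_{11}$ is that of the energy differences between all pairs of them, with standard deviation $\sigma_{11}$. $P_{21}$ is that of the spacings to their first excited states, with mean $E_2^*-E_1^*$.

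**Theorem 2.** *Let $\Delta\to0$ and $N/\ell\to\infty$ at any relative rate. In the units $\ell$ and $\varepsilon_0$, the distributions $P(f)$, $P_{11}$ and $P_{21}$ converge weakly, in probability, to nonrandom laws. These laws are the same for NN and DD coupling. In the original units,*

$$f^*\simeq c_f\,\ell,\qquad\sigma_{11}\simeq c_\sigma\,\varepsilon_0,\qquad E_2^*-E_1^*\simeq c_E\,\varepsilon_0 ,\tag{8}$$

*where the ratio of the two sides tends to one in probability. The constants are positive and finite, and depend only on $M,C_0,C_1,C_2$.*

The limiting laws are the ones obtained by giving each selected state of $\mathcal H$ the weight $\|\chi_0u_i\|^2$; see Eq. (C1). Since $N$ may grow arbitrarily fast, the theorem includes the thermodynamic limit taken first.

### D. Statistics of the energy levels near the band edge

Theorem 2 shows that the local spacing and the width that hides it have a fixed limiting ratio $c_E/c_\sigma$. We next turn to very small spacings.

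Fix a segment $S=[0,L]$ and a number $\vartheta\in(\frac12,1)$. Let $p(s)$ be the probability that $\mathcal H$ has two eigenfunctions, each with weight at least $\vartheta$ in $S$, whose energies differ by at most $s$. No restriction is placed on the energies themselves.

**Theorem 3.** *For every $L$ and $\vartheta$,*

$$\lim_{s\to0}\frac{\ln p(s)}{\ln^3(1/s)}=-\frac{16}{3L^3}.\tag{9}$$

The same law holds for the chain (1), with either coupling, if the limits are taken in the order $\Delta\to0$, $M\to\infty$, $s\to0$. Indeed, by Theorem 1 the lower and upper limits of the lattice probability lie between $p(s/2)$, taken with weight $(1+\vartheta)/2$, and $p(s)$. For a segment of $n$ molecules the law reads

$$\ln p\simeq-\frac{16}{3}\Big(\frac{\ell}{n}\Big)^3\ln^3\frac{\varepsilon_0}{\delta E}.\tag{10}$$

Thus $p(s)$ is positive for every $s$ but smaller than any power of $s$ as $s\to0$. In a simulation such a decay would look like a threshold.

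It matters that $L$ is fixed. Mott pairs [13], whose size grows like $\ln(1/s)$, can also overlap strongly, and Eq. (9) does not describe them.

### E. Long-range coupling effects

Equation (3) gives $\ell\simeq(|J|/\Delta)^{2/3}$ in the NN model. In the DD model,

$$\ell^{3/2}\simeq\frac{|J|}{\Delta}\Big(\ln\ell+\frac32\Big).\tag{11}$$

A relation of this form was proposed heuristically in Ref. [2]. Theorem 2 proves it and also fixes the ratio of the amplitudes. With $\Xi=\frac23\ln(|J|/\Delta)$,

$$\frac{f^*_{\rm DD}}{f^*_{\rm NN}}\simeq\Xi^{2/3},\qquad\frac{\sigma_{11}^{\rm DD}}{\sigma_{11}^{\rm NN}}\simeq\frac{(E_2^*-E_1^*)_{\rm DD}}{(E_2^*-E_1^*)_{\rm NN}}\simeq\Xi^{-1/3}.\tag{12}$$

The fitted DD exponents are therefore not asymptotic. In particular, $1.36$ and $1.53$ must both give way to $4/3$.

The local slope of Eq. (11) is $[\frac32-(\ln\ell+\frac32)^{-1}]^{-1}$. At $\Delta=0.1|J|$ the root is $11.6$ and the slope is $0.80$, which is the fitted value. This agreement at finite disorder is an observation and not part of the theorem.

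## IV. Summary and concluding remarks

At weak disorder the hidden structure of the Frenkel chain is that of one parameter-free operator. The coupling enters only through $\ell$. For example, $(E_2^*-E_1^*)^2f^*/\Delta^2$ tends to the same constant in the NN and DD models, which links the local spacing to the radiative enhancement and the disorder. States confined to a common segment repel according to Eq. (9).

We have not evaluated $c_f$, $c_\sigma$ and $c_E$ in closed form, and we give no rate of convergence. The proofs use Gaussian disorder.

## Appendix A: Estimates uniform in the disorder

Below, $\Delta$ is small, and $C,c>0$ do not depend on $\Delta$ or $N$. Cut-off functions $\theta$ are real and sampled on the lattice.

We have $Tu(x)=\sum_{r\ne0}c_r[u(x)-u(x+r)]$, where $r\in\mathbb Z/\ell$ and $c_r=|J|t_{\ell|r|}/\varepsilon_0$. Direct summation gives, for $L\ge2$,

$$\sum_{|r|\le L}c_rr^2\le C\ln L,\qquad\sum_{|r|>L}c_r\le CL^{-2}.\tag{A1}$$

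For $|K|\le\pi$, the dispersion is comparable to $|J|K^2$ (NN) or to $|J|K^2\ln(10/|K|)$ (DD). Hence $\tau(q)\ge cq^2/(1+\ln|q|)$ for $1\le|q|\le\pi\ell$, and

$$c|q|^{3/2}\le1+\tau(q)\le C(1+q^2)\qquad(|q|\le\pi\ell).\tag{A2}$$

Expanding the squares gives the identity

$$\langle\theta\psi,H\theta\psi\rangle=\mathrm{Re}\langle\theta^2\psi,H\psi\rangle+\sum_{r>0}c_r\,\mathrm{Re}\!\int[\theta(x+r)-\theta(x)]^2\,\bar\psi(x)\psi(x+r)\,dx .\tag{A3}$$

Round the points of $2^{-m}\mathbb Z$ down to the lattice, and let $P_m$ average over the resulting blocks. These partitions are nested. The blocks have length comparable to $2^{-m}$, up to the first level at which $P_m=1$. With $P_{-1}=0$, put

$$D=\sum_{m\ge0}2^{4m/3}(P_m-P_{m-1}).$$

This operator commutes with each $\chi_j$ and has at most $Ct^{3/4}$ eigenvalues below $t$ in each cell.

Let $\beta_j$ be the supremum of $|\xi(I)|/|I|^{3/8}$ over intervals $I$ in cell $j$. The $\beta_j$ are independent, identically distributed, and have all moments.

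**Lemma 1.** *For $m\ge-1$,*

$$|\xi(\chi_j[uv-P_mu\,P_mv])|\le C\beta_j2^{-m/24}\big(\|\chi_jD^{1/2}u\|\|\chi_jv\|+\|\chi_ju\|\|\chi_jD^{1/2}v\|\big).\tag{A4}$$

*With $b_j=1+C\beta_j^2$ and $b=\sum_jb_j\chi_j$,*

$$H+b\ge\tfrac12(T+1)\ge cD.\tag{A5}$$

*Proof.* By (A2), $\|u(\cdot+r)-u\|^2\le C|r|^{3/2}\langle u,(T+1)u\rangle$ for lattice shifts $r$. The variance on a block is an average of squared differences, so $\|(1-P_m)u\|^2\le C2^{-3m/2}\langle u,(T+1)u\rangle$. Summing over $m$ gives $D\le C(T+1)$.

The function $P_mu\,P_mv-P_{m-1}u\,P_{m-1}v$ is constant on level-$m$ blocks, where the average of $\xi$ is at most $C\beta_j2^{5m/8}$. Its $L^1$ norm on the cell is at most $2^{-2m/3}$ times the bracket in (A4). Summing over levels proves (A4). Taking $m=-1$ and $u=v$, Young's inequality gives (A5). ∎

**Lemma 2.** *For any chain,*

$$\sum_{E_\nu\le M}\|\chi_0D^{1/2}\varphi_\nu\|^2\le Z:=C\sum_j\frac{(b_j+M)^2}{1+j^2}.\tag{A6}$$

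*The variable $Z$ is integrable and does not depend on $\Delta$ or $N$.*

*Proof.* Take $\theta=1/\max(1,|x|)$. Then $[\theta(x+r)-\theta(x)]^2\le C\min(r^2,|r|)\,\theta(x)\theta(x+r)$. By (A1) and (A3), $\langle\theta\varphi_\nu,H\theta\varphi_\nu\rangle\le(M+C)\|\theta\varphi_\nu\|^2$. By (A5),

$$\tfrac c2\|D^{1/2}\theta\varphi_\nu\|^2\le\langle\theta\varphi_\nu,X\theta\varphi_\nu\rangle,\qquad X=(b+M+C-\tfrac c2D)_+ .$$

The sum over $\nu$ is at most $\mathrm{Tr}\,\theta X\theta$, and the trace of $X$ in cell $j$ is at most $C(b_j+M)^2$. ∎

**Lemma 3.** *Almost surely the following holds along any sequence $\Delta\to0$. Let $\psi_\Delta$ be bounded in $L^2$ and solve $(H-z_\Delta)\psi_\Delta=g_\Delta$ on an open interval $B$, with $z_\Delta\to z$ and $g_\Delta\to g$ in $L^2$. Then a subsequence converges in $L^2_{\rm loc}(B)$ to a function $\psi\in H^1_{\rm loc}(B)$ with $-\psi''+\xi\psi-z\psi=g$.*

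*Proof.* For $\theta\in C_c^\infty(B)$, (A3) and (A5) bound the $T$-form and the $D$-form of $\theta\psi_\Delta$. The $D$-bound gives compactness. Fatou's lemma and (4) give $\theta\psi\in H^1$.

Test the equation with the lattice samples $v_\Delta$ of some $v\in C_c^\infty(B)$. By (4) and (A2), $Tv_\Delta\to-v''$ in $L^2$. By (A4), the noise term is approximated uniformly in $\Delta$ by its level-$m$ version. That version is a finite sum, which converges because $W$ is continuous. Letting $m\to\infty$ yields $\xi(v\psi)$. ∎

We also use spectral averaging [14]. The mean $\omega$ of $\xi$ over a fixed interval is Gaussian and independent of the rest of the noise. Let $g$ be deterministic and supported in that interval, and let the random function $F\ge0$ be independent of $\omega$. Then

$$\mathbb E\langle g,F(H_B)g\rangle\le C\|g\|^2\int\mathbb E F(E)\,dE.\tag{A7}$$

The same holds for $\mathcal H$, also with a bounded potential added.

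## Appendix B: Localization uniform in the disorder

We use a multiscale induction of the type introduced in Ref. [15]. The quantity we iterate measures how strongly a solution can concentrate in a box. This allows the initial estimate to be taken from $\mathcal H$. Fix $E$, let $L$ be a large integer, and put $w=L^{1/16}$.

Let $B$ consist of one or two intervals of total length $O(L)$. Call $B$ *regular* if $b\le L^{1/100}$ on $B$ and $G_B=(H_B-E)^{-1}$ has norm at most $L^{21/20}$.

**Lemma 4.** *(a) $B$ is regular with probability at least $1-CL^{-1/25}$.*

*(b) Let $\theta$ pass between $0$ and $1$ on at most two ramps of width $L$, with $|\theta'|\le C/L$ and $|\theta''|\le C/L^2$. Let $A$ be the $L$-neighborhood of the ramps. Suppose that $B$ is regular, that $\theta\psi$ is supported in $B$, and that $\theta(H-E)\psi=0$ on $B$. Then*

$$\|\theta\psi\|\le w\big(\|\chi_A\psi\|+L^{-1}\|\psi\|\big).\tag{B1}$$

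*Proof.* (a) The bound on $b$ fails with probability smaller than any power of $1/L$. Suppose it holds. By (A5), an eigenfunction of $H_B$ with energy within $1$ of $E$ has half its weight in the range of $P_m$, for a fixed $m$ with $2^m\le CL^{1/100}$. Apply (A7) to the $O(2^mL)$ normalized block indicators. The probability of an eigenvalue within $L^{-21/20}$ of $E$ is then at most $CL^{1+1/100-21/20}$.

(b) We have $\theta\psi=G_B[T,\theta]\psi$. By (A1), jumps longer than $L$ contribute an operator of norm at most $CL^{-2}$ to the commutator. The remaining part $K$ is antisymmetric, and

$$Ku(x)=\sum_{|r|\le L}c_r[\theta(x)-\theta(x+r)][u(x+r)-u(x)]+u(x)\sum_{|r|\le L}c_r[\theta(x)-\theta(x+r)]$$

is supported in $A$. Use Cauchy-Schwarz in the first sum and pair $\pm r$ in the second. This gives $\|Ku\|\le CL^{-1}\ln L\,\|(T+1)^{1/2}u\|$.

By (A5), $\|(T+1)^{1/2}G_B\|\le CL^{21/20+1/200}$. Since $1/20+1/200<1/16$, duality gives (B1) for large $L$. ∎

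A *box* of scale $L$ is an interval $B=[y-4L,y+4L)$ with integer $y$. Its *core* is $[y-2L,y+2L)$. Define

$$h(B)=\sup\{\|\chi_{\rm core}\psi\|:\ \|\psi\|\le1,\ (H-E)\psi=0\text{ on }B\}.$$

This depends only on the noise in $B$. Call $B$ *good* if $h(B)\le L^{-2/3}$, and let $\pi(L)$ be the probability that it is not.

**Lemma 5.** *For each $E$ there is an $L_0$ such that, for all small $\Delta$, $\pi(L_n)\le CL_n^{-1/25}$ at every scale $L_n=20^nL_0$.*

*Proof. Initial scale.* By Lemma 3, $\limsup_{\Delta\to0}h(B)\le h_0(B)$, where $h_0$ is the same supremum for solutions of the white-noise equation on $B$. Center $B$ at $0$ and write such a solution as $\psi=\alpha_+u_++\alpha_-u_-$.

For any two solutions and any smooth bump $\rho$ of integral one, their constant Wronskian is

$$\psi u'-\psi'u=\int\psi\,(2\rho u'+\rho'u).\tag{B2}$$

Take $u=u_\pm$ and put $\rho$ next to $\pm4L$. By (F2), $|\alpha_\mp|\le e^{-4\gamma L+o(L)}$. On the core, $|u_\pm|\le e^{2\gamma L+o(L)}$. Thus $h_0\le e^{-2\gamma L+o(L)}$ almost surely. For any sufficiently large $L_0$ it follows that $\pi(L_0)\le1/100$ for all small $\Delta$.

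*Induction.* In a box of scale $20L$ centered at $0$, place six boxes of scale $L$ at $\pm50L$, $\pm60L$ and $\pm70L$. Suppose that all seven boxes are regular at scale $L$, and that two of the three on each side are good. Let $\theta_1$ equal one in the middle and have its ramps centered on the outer good boxes. Define $\theta_2$ likewise with the inner good boxes.

Let $\psi$ be a solution in the large box with $\|\psi\|\le1$. By (B1), $\|\theta_1\psi\|\le3wL^{-2/3}$.

On an inner good box $B'$, only jumps longer than $L$ contribute to $g=\chi_{B'}(H-E)\theta_1\psi$. Hence $\|g\|\le CL^{-2}$ and $\|G_{B'}g\|\le w/L$. The function $\theta_1\psi-G_{B'}g$ is a solution on $B'$. Therefore the norm of $\psi$ on the core of $B'$ is at most

$$L^{-2/3}(3wL^{-2/3}+w/L)+w/L\le5w/L .$$

A second use of (B1) gives $\|\theta_2\psi\|\le11w^2/L\le(20L)^{-2/3}$. So the large box is good.

Disjoint boxes are independent, and consequently

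$$\pi(20L)\le6\pi(L)^2+CL^{-1/25}.$$

For large $L_0$ this keeps $\pi\le1/100$. Then $\pi(20L)\le0.06\,\pi(L)+CL^{-1/25}$, which proves the claim. ∎

Call a function *$(R,\eta)$-confined* if its $L^1$ and $L^2$ norms on $|x|\ge R$ are at most $\eta$.

**Lemma 6.** *Let $Y$ be the sum of $\|\chi_0\varphi_\nu\|^2$ over the states with $|E_\nu|\le M$ that are not $(R,\eta)$-confined. Under the assumptions of Theorem 1, $\lim_{R\to\infty}\limsup_{\Delta\to0}\mathbb EY=0$.*

*Proof.* Call $E$ *exceptional* if some normalized $\psi$, supported in $\Lambda$, solves $(H-E)\psi=0$ on $\Lambda\setminus[0,1)$ and is not confined. This event does not involve the noise in cell $0$.

Fix $E$. Let $n_1$ be the largest index with $204L_{n_1}\le\delta\Gamma$. For $n_0\le n\le n_1$, cover $10L_n\le|x|\le200L_n$ by the cores of a bounded number of boxes of scale $L_n$, lying in $8L_n\le|x|\le204L_n$. With probability at least $1-CL_{n_0}^{-1/25}$, all these boxes are good and $\Lambda\setminus(-8L_{n_1},8L_{n_1})$ is regular at scale $L_{n_1}$.

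In that case $\psi$ has $L^2$ norm at most $CL_n^{-2/3}$ on the $n$th annulus. By (B1), its norm on the rest of the chain beyond the last annulus is at most $3L_{n_1}^{1/16-2/3}$. The corresponding $L^1$ norms are larger by factors of at most $CL_n^{1/2}$ and $CL_{n_1}^{1/2}$. They sum to at most $CL_{n_0}^{-1/10}$. Hence $\lim_R\limsup_\Delta\mathbb P(E\text{ exceptional})=0$ for each $E$.

Apply (A7) to the level-$m$ blocks of cell $0$, and (A6) to the remainder:

$$\mathbb EY\le C2^m\int_{-M}^M\mathbb P(E\text{ exceptional})\,dE+2^{-4m/3}\,\mathbb EZ .$$

Now use dominated convergence, and then let $m\to\infty$. ∎

## Appendix C: Proofs of Theorems 1 and 2

### 1. Theorem 1

Let $g\in L^2$, projected onto the step functions in $\Lambda$, and let $z$ be nonreal. By Lemma 3 and (F1), every weak limit point of $(H_\Lambda-z)^{-1}g$ equals $(\mathcal H-z)^{-1}g$. So the spectral measure of $g$ converges weakly. Applied to the level-$m$ blocks, with the remainder bounded by (A6), this proves (b).

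For (a), let $(\lambda,u)=(\lambda_i,u_i)$, and take $M$ so large that $|\lambda|<M$ with high probability. The spectral measure of $u$ tends to a point mass. There are therefore windows shrinking to $\lambda$ whose spectral projections $\Pi$ satisfy $\Pi u\to u$. Hence

$$\liminf\mathrm{Tr}\,\chi_0\Pi\chi_0\ge\|\chi_0u\|^2>0 .$$

Fix $\eta$. By Lemma 6, for large $R$ the window contains an $(R,\eta)$-confined state with probability close to one. We may take $R$ so large that $u$ is confined too.

By Lemma 3, any sequence of such states has a subsequence converging locally to an $L^2$ solution at energy $\lambda$. By simplicity this solution is $\alpha u$, and confinement gives $1-\eta^2\le\alpha^2\le1$. The states are thus eventually within $C(u)\eta$ of $\pm u$, in both $L^1$ and $L^2$. For small $\eta$ such a state has the largest overlap with $u$. Since $\eta$ is arbitrary, (a) follows. ∎

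### 2. Bounded statistics

Let $F_\nu$ be the indicator that $\nu$ is a local ground state in the window, times a bounded continuous function of $(E_\nu,f_\nu/\ell)$. Alternatively, let it be the indicator that $\nu$ also has a first excited state, times a continuous function of their spacing. Define $F_i$ likewise for $\mathcal H$. We claim that, in mean,

$$\frac1\Gamma\sum_\nu F_\nu\to\mathbb E\sum_i\|\chi_0u_i\|^2F_i .\tag{C1}$$

First, $F_{\nu(i)}\to F_i$ in probability. Indeed, the integrals in (6) and (7) are continuous in $L^2$ and almost surely avoid the cut-offs, and $f/\ell$ is continuous in $L^1$. Moreover, if $\varphi_{\nu(i)}$ has norm at most $C_1/2$ outside an interval, each partner has weight at least $C_1^2/4$ inside it. By Theorem 1, the partners are then among finitely many states $\nu(i')$, with probability close to one.

Theorem 1(b) and domination by $Z$ now give

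$$\sum_\nu\|\chi_jφ_\nu\|^2F_\nu-\sum_i\|\chi_ju_i\|^2F_i\to0\quad\text{in mean}.$$

This is uniform over cells at distance at least $\delta\Gamma$ from the ends, since Theorem 1 applies to any sequence of such cells. By (A6), the other cells contribute $O(\delta)$ to the average over $j$. The ergodic theorem gives (C1).

The limiting densities are positive by Appendix E. Hence $P(f)$, $P_{21}$ and the energy distribution of the local ground states converge. The last determines $P_{11}$. Energies are bounded by $M$, so the last two relations in (8) follow.

### 3. The mean oscillator strength

We need the sum rule

$$\mathbb E\sum_i\|\chi_0u_i\|^2\Big(\int u_i\Big)^2=1.\tag{C2}$$

Assume it for now. The chain obeys $\Gamma^{-1}\sum_\nu f_\nu/\ell=1$ exactly. The proof of (C1) also applies, without selection, to $\min(f_\nu/\ell,K)$ in any window $M'\ge M$. By (C2), the resulting limit exceeds $1-\eta$ for large $K$ and $M'$. So the excess of $f_\nu/\ell$ over $K$ contributes at most $\eta+o(1)$ in mean. This extends (C1) to $f_\nu/\ell$ and proves the first relation in (8).

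To prove (C2), we first show that

$$\mathbb E\sum_{|\lambda_i|\le M}\|\chi_0u_i\|^2\|u_i\|_1^2<\infty.\tag{C3}$$

Let $r=(u^2+u'^2)^{1/2}$ for a solution $u$. The Itô equation for $\ln r$ has bounded continuous coefficients depending on the phase. By (F2), $t^{-1}\mathbb E\ln[r(t)/r(0)]\to\gamma>0$ uniformly in the initial phase. Fix a large $t$, expand a small negative power to second order, and iterate, as in Ref. [16]. For some $\zeta>0$ this gives

$$\mathbb E[r(t)/r(0)]^{-\zeta}\le Ce^{-ct},$$

uniformly in the initial phase and, by continuity and compactness, in $|E|\le M$.

Apply this to $u_-$, whose phase at $-t$ is independent of the noise to the right of $-t$. Also, by (B2), $r(0)/\|u_-\|_{L^2(-1,0)}$ has bounded moments. It follows that

$$\int_{-\infty}^{-R}|u_-|\le\|u_-\|_{L^2(-1,0)}$$

except with probability $Ce^{-cR}$. The same holds for $u_+$ to the right of cell $0$. An eigenfunction at an energy where both bounds hold has $\|u\|_1\le\sqrt{2R+1}+2$.

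The bound (A6) passes to the limit by Theorem 1. As in Lemma 6, the other eigenfunctions therefore carry mean weight at most $C2^me^{-cR}+C2^{-4m/3}$ in cell $0$. Choosing $2^m\approx e^{cR/2}$ proves (C3).

For integer $R$, Parseval's identity for $1_{[0,R]}$ and stationarity give

$$1=\mathbb E\sum_i\|\chi_0u_i\|^2\,\frac1R\sum_j\Big(\int_j^{j+R}u_i\Big)^2 .$$

The factor multiplying $\|\chi_0u_i\|^2$ is at most $\|u_i\|_1^2$ and tends to $(\int u_i)^2$. By (C3), we may pass to the limit in the terms with $|\lambda_i|\le M$.

For the remaining terms, use (F1) to choose stationary domain elements $g_j$, supported in cell $j$, with $\mathbb E\|g_j-1_{[j,j+1)}\|^2\le\eta$ and $\|\mathcal Hg_j\|\le K$. Their supports are disjoint, so

$$R^{-1}\,\mathbb E\big\|1_{\{|\mathcal H|>M\}}1_{[0,R]}\big\|^2\le2\eta+2K^2/M^2$$

for all $R$. Letting $R\to\infty$, $M\to\infty$ and $\eta\to0$ proves (C2), and with it Theorem 2. ∎

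## Appendix D: Proof of Theorem 3

Put $\kappa=L^{-1}\ln(1/s)$ and $\alpha=2\vartheta-1>0$.

### 1. Upper bound

*A small spacing forces a large solution.* This step uses the Wronskian idea of Ref. [10]. Let $u,v$ be two states counted in $p(s)$, and let $\lambda$ be the energy of $u$. Every normalized combination of them has weight at least $\alpha$ in $S$. Integrating the derivative of their Wronskian from $-\infty$ gives $|uv'-u'v|\le s$.

Choose $x_*\in S$ with $u(x_*)^2+v(x_*)^2\ge1/L$. The normalized combination $y$ that vanishes at $x_*$ satisfies

$$|y'(x_*)|\le s\sqrt L,\qquad\|(\mathcal H-\lambda)y\|\le s .$$

Let $K(x,x')$ be the solution at energy $\lambda$ with value $0$ and slope $1$ at $x'$, and let $K_*=\sup_{S\times S}|K|$. Variation of constants gives $\sqrt{\alpha/L}\le2s\sqrt L\,K_*$. Hence

$$\ln K_*\ge\kappa L-C.\tag{D1}$$

*Such growth forces a deep energy.* Divide $S$ into $\lceil\kappa\rceil$ equal blocks of length $d$, and let $\sqrt d\,z_j$ be the oscillation of $W$ on block $j$. The $z_j$ are independent with Gaussian tails. For a large constant $A$, we thus have $\sum z_j^2\le A\kappa^3$ except with probability $e^{-6\kappa^3}$.

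Let $W_d$ be the linear interpolation of $W$ on these blocks, and put $Q=W-W_d$. On the event just described, Cauchy-Schwarz gives

$$\int_S|Q|=O(\kappa^{1/2}),\qquad\int_S|W_d'|=O(\kappa^{3/2}),\qquad\int_SQ^2=O(\kappa).$$

For a solution $y$ and any $k\ge\kappa$, the vector $Y=(y,(y'-Qy)/k)$ obeys

$$Y_1'=QY_1+kY_2,\qquad Y_2'=k^{-1}(W_d'-\lambda-Q^2)Y_1-QY_2 .$$

Therefore, simultaneously for all $\lambda$,

$$\ln K_*\le\tfrac L2|k-\lambda/k|+O(\kappa^{1/2}).$$

If $\lambda\ge\kappa^2$, the choice $k=\sqrt\lambda$ contradicts (D1). Otherwise the choice $k=\kappa$ gives $\lambda\le-\kappa^2+O(\kappa^{3/2})$.

*Two deep levels are rare.* Let $\theta=1$ on $S$, falling linearly to zero at $-1$ and $L+1$. For normalized $y$ in the span of $u$ and $v$, the quadratic form of $\theta y$ is at most $\lambda\|\theta y\|^2+s+1$, and $\|\theta y\|^2\ge\alpha$. So the Dirichlet operator on $(-1,L+1)$ has two eigenvalues below a deterministic energy $E_*=-\kappa^2+O(\kappa^{3/2})$.

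By Sturm's theorem, the solution at $E_*$ that vanishes at $-1$ has two more zeros in this interval. By Dirichlet bracketing, one zero has probability at most $(L+2)\mathcal N(E_*)$. By the strong Markov property at the first zero, two have at most the square of this probability. With (F3),

$$p(s)\le e^{-6\kappa^3}+[(L+2)\mathcal N(E_*)]^2=\exp\big[-\tfrac{16}3\kappa^3+O(\kappa^{5/2})\big].$$

### 2. Exclusion of remote resonances

The spectrum on the line is dense. We must show that states built in $S$ do not mix with distant ones.

**Lemma 7.** *Let the interval $S_0$ lie in the interior of $S$, and let $V_0$ be a bounded potential supported in $S_0$. For large $k$, except with probability $e^{-ck^2}$, the eigenfunctions of $\mathcal H+V_0$ with energies in $I_k=[-3k^2,-k^2/2]$ fall into two classes. Those of the first class satisfy*

$$|u(x)|+|u'(x)|\le e^{-ck[1+\mathrm{dist}(x,S)]}\qquad(x\notin S).\tag{D2}$$

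*The projection $\Pi$ onto the second class satisfies, for $y\in H^1$,*

$$\|\Pi y\|\le k^{-1}\|y\|+Ck^{-2}\|y'\|+\|y\|_{L^2(\mathbb R\setminus S_0)}.\tag{D3}$$

*The constants do not depend on $V_0$.*

*Proof.* Fix $E=-q^2\in I_k$, and let $x_0$ be the left end of $S_0$. For $u=u_-$, put $r^2=u^2+u'^2/q^2$ and $\sigma=2uu'/(qr^2)\in[-1,1]$. Itô's formula gives

$$d\ln r=[q\sigma+O(q^{-2})]\,dx+\frac{\sigma}{2q}\,dW .$$

When $z=u'/u\in[q/2,2q]$, we have $\sigma\ge4/5$ and $u^2\ge r^2/5$.

By (F3) and Laplace's method, $z$ lies outside this range with probability at most $e^{-cq^3}$. By the maximal ergodic inequality, $z$ is in the range on nine tenths of *every* interval $[x_0-t,x_0]$, except with probability $10e^{-cq^3}$.

The stochastic integral over $[x_0-t,x_0]$ is at most $1+qt/20$ in modulus for all $t$, except with probability $Ce^{-cq^2}$. This follows by summing the exponential martingale inequality over the intervals $[x_0-n,x_0]$. Outside these exceptional events,

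$$e^{-1-2qt}\le\frac{r(x_0-t)}{r(x_0)}\le e^{1-qt/2},\qquad\int_{x_0-1/q}^{x_0}u^2\ge\frac cq\,r(x_0)^2 .$$

Call $E$ *good* if there is a solution with these properties, and another with their mirror images to the right of $S_0$. A normalized eigenfunction at a good energy is proportional to these solutions on the two sides, so it obeys (D2). These eigenfunctions form the first class.

Goodness does not involve the noise in $S_0$. Let $P$ project onto the first $\lceil k^2\rceil$ cosine modes of $S_0$. By (A7), $\mathbb E\,\mathrm{Tr}\,P\Pi P\le Ck^4e^{-ck^2}$. Markov's inequality gives $\|\Pi P\|\le1/k$ with the required probability. Finally, $\|(\chi_{S_0}-P)y\|\le Ck^{-2}\|y'\|$, which proves (D3). ∎

### 3. Lower bound

Fix a small $\delta>0$ and put $k=\kappa/(1-10\delta)$. Let $V_0$ consist of two wells $-2k^2\,\mathrm{sech}^2[k(x-x_j)]$, centered at $x_1=2\delta L$ and $x_2=L-2\delta L$ and truncated to $|x-x_j|\le\delta L$. Then $\frac12\|V_0\|^2\le\frac{16}3k^3$. Put $S_0=[\delta L/2,\,L-\delta L/2]$ and $S'=[-2L,3L]$. We first estimate the probability $p_0(s)$ of our event for $\mathcal H+V_0$.

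*Local states.* Let $\mathcal G$ be the event that $W$ oscillates by at most $k^{1/4}$ on each half of $S'$. Its probability tends to one. On $\mathcal G$, integration by parts gives, on either half,

$$|\xi(y^2)|\le Ck^{1/4}\|y\|(\|y'\|+\|y\|).\tag{D4}$$

Let $e_j^D$ and $e_j^N$ be the ground energies on half $j$, with a Dirichlet or Neumann condition at the midpoint and a Dirichlet condition at the outer end. The bound $V_0\ge-2k^2$ and a truncated sech trial function give

$$-\tfrac52k^2\le e_j^N\le e_j^D\le-k^2(1-o(1)).$$

Let $y$ be a normalized eigenfunction on a half, or on $S'$, with energy $e\le-k^2(1-o(1))$. Put $\rho=\exp[(1-\delta)k\,\mathrm{dist}(x,\mathrm{supp}V_0)]$. The quadratic form of $\rho y$ equals $e\|\rho y\|^2+\|\rho'y\|^2$. Using (D4), and $\rho=1$ on the support of $V_0$, we get the Agmon bounds

$$\|\rho y\|\le C,\qquad\|(\rho y)'\|\le Ck.\tag{D5}$$

Cut off the Neumann ground state over the last $\delta L$ before the midpoint and use it as a Dirichlet trial function. By (D5),

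$$e_j^D-e_j^N\le Ce^{-(1-9\delta)kL}=o(s).$$

*Tuning.* Given $\mathcal G$, the energies $e_1^D$ and $e_2^D$ are independent, identically distributed, and lie in an interval of length $3k^2$. Divide that interval into pieces of length $s/8$. By Cauchy-Schwarz, both energies fall in the same piece with probability at least $cs/k^2$.

Suppose they do. By Dirichlet-Neumann bracketing, the two lowest Dirichlet eigenvalues on $S'$ lie in an interval of length $s/4$. Let $I\subset I_k$ be the concentric interval of length $s$, and let $y_1,y_2$ be the two eigenfunctions.

*Passage to the line.* Cut off $y_1$ and $y_2$ within $L/2$ of the ends of $S'$. By (D5), the results are approximate eigenfunctions of $\mathcal H+V_0$ with error at most $Cke^{-3(1-\delta)kL/2}=o(s)$. So $y_1$ and $y_2$ lie within $o(1)$ of the spectral subspace of $I$.

By (D3) and (D5), $\|\Pi y_j\|=o(1)$. The first-class eigenfunctions with energies in $I$ thus approximate two orthonormal vectors, and there are at least two of them. By (D2), each has weight at least $\vartheta$ in $S$. Hence

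$$p_0(s)\ge cs/k^2-e^{-ck^2}\ge s^2$$

for small $s$.

*Removing the wells.* The Cameron-Martin formula and Hölder's inequality with exponent $1+\delta$ give

$$\ln p(s)\ge\frac{1+\delta}{\delta}\ln p_0(s)-\frac{1+\delta}2\|V_0\|^2\ge-O(\kappa)-\frac{16}3\,\frac{1+\delta}{(1-10\delta)^3}\,\kappa^3 .$$

Letting $s\to0$ and then $\delta\to0$ completes the proof. ∎

## Appendix E: Admissible cut-off parameters

It remains to show that the selected states have positive density and that the constants in (8) are positive. Take $S=[0,1]$, $S_0=[\frac14,\frac34]$ and $S'=[-2,3]$, with

$$V_0=-\big[k^2-k^3(x-\tfrac12)^2\big]_+ .$$

On $\mathcal G$, the bound (D4) shows that the noise is negligible on the oscillator scale $k^{-3/4}$. The three lowest Dirichlet levels on $S'$ are therefore $-k^2+(2n+1+o(1))k^{3/2}$, with $n=0,1,2$. Their rescaled eigenfunctions converge in $L^2$ to Hermite functions, and (D5) holds.

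As in Appendix D, with probability tending to one there is a first-class eigenfunction of $\mathcal H+V_0$ with energy within $1$ of each of the first two levels. By (D2), its cut-off version is an approximate Dirichlet eigenfunction with error $e^{-ck}$. It is thus exponentially close to the corresponding Dirichlet state, in both $L^2$ and $L^1$.

For the first two Hermite functions, the integral in (6) equals $1$ and both integrals in (7) equal $\sqrt{2/\pi}$. The Dirichlet ground state is positive, with integral at least $ck^{-3/8}$. For a fixed large $k$ we thus obtain, with positive probability, a local ground state with nonzero oscillator strength and a partner above it.

The laws of $\xi$ and $\xi+V_0$ are equivalent, so this also occurs with positive probability for $\mathcal H$. For $M\ge3k^2$ the limiting densities, $c_f$ and $c_E$ are therefore positive. Finally, $c_\sigma>0$ because no fixed energy is an eigenvalue with positive probability. ∎

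## References

1. N. F. Mott and W. D. Twose, Adv. Phys. **10**, 107 (1961).
2. V. A. Malyshev, Opt. Spectrosc. **71**, 505 (1991); V. Malyshev and P. Moreno, Phys. Rev. B **51**, 14587 (1995).
3. A. V. Malyshev and V. A. Malyshev, Phys. Rev. B **63**, 195111 (2001).
4. J. A. Klugkist, V. A. Malyshev, and J. Knoester, Phys. Rev. Lett. **100**, 216403 (2008).
5. R. Augulis *et al.*, arXiv:1012.2805; see also A. V. Malyshev, V. A. Malyshev, and J. Knoester, Phys. Rev. Lett. **98**, 087401 (2007).
6. H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); B. I. Halperin, Phys. Rev. **139**, A104 (1965).
7. B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984); C. Sadel and H. Schulz-Baldes, Ann. Henri Poincaré **8**, 1595 (2007).
8. L. Dumaz and C. Labbé, arXiv:2212.04862, Theorems 1 and 2 and Secs. 2 and 3.
9. H. Jiang and Y. Shi, arXiv:2611.02724. For multiscale analysis with power-law hopping at large disorder, see Y. Shi, arXiv:2004.07520.
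10. F. Klopp, arXiv:1101.0900; A. Rivkind, Y. Krivolapov, S. Fishman, and A. Soffer, arXiv:1102.2109; J. Bourgain, arXiv:1308.4905.
11. E. Kritchevski, B. Valkó, and B. Virág, arXiv:1107.3058.
12. B. I. Halperin and M. Lax, Phys. Rev. **148**, 722 (1966).
13. D. A. Ivanov, M. A. Skvortsov, P. M. Ostrovsky, and Ya. V. Fominov, arXiv:1111.0339.
14. S. Kotani and B. Simon, Commun. Math. Phys. **112**, 103 (1987); J.-M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994).
15. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).
16. R. Carmona, A. Klein, and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).
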